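\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}

\title{Constructing $\A$-symplectic structures one fiber at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This paper gives a short proof that four-dimensional Lie algebroid Lefschetz fibrations produce Lie algebroid symplectic structures. An example of such a structure is
\[
d\log|x_1|\wedge dx_2+dx_3\wedge dx_4 .
\]
This is singular as an ordinary form, but it is smooth and nondegenerate on the Lie algebroid of vector fields tangent to $\{x_1=0\}$.

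\subsection*{Constructing $\A$-symplectic structures}

Thurston \cite{T} built symplectic forms on surface bundles whose fiber is nonzero in real homology, and Gompf \cite[Theorem 10.2.18]{GS} allowed Lefschetz singularities. Cavalcanti \cite{C} obtained log-symplectic structures from achiral Lefschetz fibrations. Cavalcanti and Klaasse \cite[Theorem 4.8]{CK} then proved a version for arbitrary Lie algebroids. It is the first main theorem of Klaasse's thesis \cite{K}, where it underlies the constructions of log-symplectic and stable generalized complex structures. We prove it in its precise form, \cite[Theorem 8.2.8]{K}. The terminology is recalled in Section \ref{sec:defs}.

\begin{thmalpha}\label{thm:main}
Let $X$ and $\Sigma$ be compact and connected, and let $(\varphi,f)\colon\A_X^4\to\A_\Sigma^2$ be a Lie algebroid Lefschetz fibration. Write $U\subseteq X$ for the isomorphism locus of $\A_X$, and suppose that $f|_U$ has connected fibers. Let $\omega_\Sigma$ be an $\A_\Sigma$-symplectic structure, and let $\eta$ be a closed $\A_X$-two-form such that
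\begin{itemize}
\item[i)] $\eta$ has nonzero integral over the regular fibers of $f|_U$;
\item[ii)] $\eta$ is nondegenerate on $\ker\varphi$ at every point of $X\setminus U$.
\end{itemize}
Then $X$ carries an $\A_X$-symplectic structure. More precisely, there is a closed $\A_X$-two-form $\eta'$, equal to $\eta$ outside a compact subset of $U$, such that $\varphi^*\omega_\Sigma+t\eta'$ is symplectic, and nondegenerate on $\ker\varphi$, for all small $t\neq0$ of a suitable sign.
\end{thmalpha}

The introduction of \cite{K} states the special case in which $\eta$ is nondegenerate on $\ker\varphi$ everywhere. The case of tangent bundles is Gompf's theorem.

\subsection*{Relation to earlier proofs}

The proofs known to us of Theorem \ref{thm:main} and its close relatives are those of \cite{GS}, \cite[Proposition 2.3]{ABKP}, \cite[Theorem 2.7]{G05}, \cite[Section 7.1]{ADK}, \cite[Lemma 6.10]{C} and \cite{CK,K}. They remain the ones in use; see \cite{LS,CW}. Each first builds a closed, fiberwise positive model form on a \emph{neighbourhood} of every fiber. Near a singular fiber this means splicing a K\"ahler form at the critical point to an area form spread out from the rest of the fiber. One then determines the homology of the neighbourhood, to see that the model differs from $\eta$ by an exact form, and finally glues the primitives. The proofs in \cite{G05,CK,K} also construct a global almost-complex structure and use the taming results of \cite{G04} or their Lie algebroid analogues.

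We find the primitive first, and only on \emph{the fiber itself}, where it comes from de Rham's theorem for a surface. Any extension $\alpha$ of this primitive will do, because $\eta+d\alpha$ is automatically closed and in the right class, and positivity is an open condition. This removes the model forms and their splicing, the retraction onto a singular fiber, and the homology of its neighbourhood. Regular and singular fibers are handled by the same formula. No almost-complex structure is constructed either, since nondegeneracy can be read off from the square of the form.

The rest of the argument is inherited. Gluing primitives with a partition of unity from the base is Thurston's idea. The use of the standard K\"ahler form at critical points is Gompf's, as is the correction by a Poincar\'e dual on reducible fibers \cite[Exercise 10.2.19]{GS}. Extending a primitive from one fiber is familiar for Liouville forms on fibers with boundary; compare \cite[Proposition 2.25]{LVW}. Squaring the form is folklore.

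\subsection*{Organization of the paper}

Section \ref{sec:defs} contains the definitions. In Section \ref{sec:positive} we construct fiberwise positive forms, without reference to Lie algebroids, and in Section \ref{sec:symp} we deduce Theorem \ref{thm:main}. Section \ref{sec:log}, which is not needed for that proof, applies the same argument to log-symplectic structures.

\section{Lie algebroid Lefschetz fibrations}\label{sec:defs}

In this section we recall the definitions of \cite{K} and list the textbook facts that we use.

A Lie algebroid $\A\to X$ has an anchor $\A\to TX$ and a differential $d$ on its forms $\Gamma(\wedge^\bullet\A^*)$. An \emph{$\A$-symplectic structure} is a closed nondegenerate $\A$-two-form $\omega$. In rank four, nondegeneracy means that $\omega^2=\omega\wedge\omega$ vanishes nowhere. A \emph{morphism} $(\varphi,f)$ is a bundle map $\varphi$ covering $f$ such that $\varphi^*$ commutes with $d$; it then intertwines the anchors.

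The \emph{isomorphism locus} of $\A$ is the open set on which the anchor is invertible. There we identify $\A$-forms with ordinary forms. An ordinary form with compact support in this locus extends by zero to an $\A$-form on $X$.

\begin{defn}\label{defn:lf}
A \emph{Lefschetz fibration} is a proper map $f\colon U^4\to V^2$ of connected oriented manifolds which has at most one critical point on each fiber, and which reads $f(z_1,z_2)=z_1z_2$ in oriented complex charts centered at each critical point and its image.
\end{defn}

This model differs from $z_1^2+z_2^2$ by a complex linear change of coordinates. Boundaries are allowed, provided that $\partial U=f^{-1}(\partial V)$, so that the fibers are closed.

\begin{defn}
Let $\A_X^4\to X$ and $\A_\Sigma^2\to\Sigma$ be Lie algebroids of ranks four and two, with isomorphism loci $U$ and $V$. A morphism $(\varphi,f)\colon\A_X\to\A_\Sigma$ is a \emph{Lie algebroid Lefschetz fibration} if the set $\Delta$ where $\varphi$ fails to be surjective is a discrete subset of $U$, and either $U$ is empty or $f$ restricts to a Lefschetz fibration $U\to V$.
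\end{defn}

Over $U$ we have $\varphi=Tf$, so $\Delta$ is the critical set of $f|_U$. It is closed in $X$, hence finite when $X$ is compact.

Besides the Poincar\'e lemma and Stokes' theorem, we use the following three facts; see \cite[Sections 5 and 6]{BT}.
\begin{itemize}
\item[(a)] \emph{Fiber integration.} Take a submersion whose fibers are oriented surfaces without boundary, and a closed two-form on whose support the submersion is proper. Then the integral of the form over the fibers is locally constant.
\item[(b)] \emph{Thom forms.} Let $C_1$ and $C_2$ be closed oriented surfaces in an oriented four-manifold, meeting transversally in a single point. Then every neighbourhood of $C_1$ contains the compact support of a closed two-form $\tau$ with $\int_{C_2}\tau=1$.
\item[(c)] \emph{De Rham's theorem.} On a connected oriented surface without boundary, a compactly supported two-form with integral zero has a compactly supported primitive.
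\end{itemize}

\section{Constructing fiberwise positive forms}\label{sec:positive}

In this section we modify a closed two-form until it is positive on every fiber. Only the fibers need to be oriented, so we work in the following setting.

Let $f\colon U^4\to V^2$ be a proper surjection with connected fibers $F_y=f^{-1}(y)$. Its critical set $\Delta$ is finite and meets each fiber at most once. The plane bundle $\ker Tf$ over $U\setminus\Delta$ is oriented. Around each $p\in\Delta$ we fix complex charts in which $f=z_1z_2$ and in which this orientation is the complex one.

A \emph{component} of $F_y$ is a connected component of $F_y\setminus\Delta$. Filling in its punctures gives a closed immersed surface. Hence two-forms on $U$ are integrable over it, and exact forms have integral zero. Since $F_y$ is connected and has two branches at a critical point, it has at most two components. If it has two, their closures are embedded and meet transversally, at the critical point only.

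\begin{lem}\label{lem:constant}
If $\theta$ is a closed two-form on $U$, then $y\mapsto\int_{F_y}\theta$ is locally constant on all of $V$.
\end{lem}

\begin{proof}
By the Poincar\'e lemma and a cutoff, we can subtract an exact form so that $\theta$ vanishes near $\Delta$. This changes none of the integrals. Now apply (a) to $f|_{U\setminus\Delta}$.
\end{proof}

We call a two-form $\theta$ \emph{positive} at $x\in U\setminus\Delta$ if it is positive on the oriented plane $\ker T_xf$. Let $E(\theta)\subseteq U\setminus\Delta$ be the set of points where it is not. This set is closed in $U\setminus\Delta$.

\begin{prop}\label{prop:positive}
Let $\eta$ be a closed two-form on $U$ which has positive integral over the regular fibers and is positive outside a compact set. Then there is a closed two-form $\eta'$, equal to $\eta$ outside a compact set, which is positive on all of $U\setminus\Delta$ and satisfies $\eta'^2>0$ at each $p\in\Delta$ for the complex orientation.
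\end{prop}

\begin{proof}
We only ever add closed forms with compact support, and in the first two steps we keep the name $\eta$ for the result. By Lemma \ref{lem:constant}, $\eta$ also has positive integral over the singular fibers.

\smallskip
\emph{Step 1: positive integral on every component.}
Suppose that $F_y$ has two components $C_1$ and $C_2$. Let $D$ be an open disk around $y$ containing no other critical value. The manifold $f^{-1}(D)$ is orientable, so (b) gives a closed form $\tau$ with compact support in it and $\int_{C_2}\tau=1$. Some fiber over $D$ misses this support. By Lemma \ref{lem:constant}, $\tau$ therefore has integral zero over every fiber, and $\int_{C_1}\tau=-1$. Add
\[
\tfrac12\Big(\int_{C_1}\eta-\int_{C_2}\eta\Big)\,\tau
\]
to $\eta$. The integral over each $C_i$ becomes $\frac12\int_{F_y}\eta>0$, while the integrals over components of other fibers are unchanged. Do this for each fiber with two components.

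\smallskip
\emph{Step 2: the critical points.}
Let $\lambda$ be a compactly supported one-form equal to $x_1\,dy_1+x_2\,dy_2$ near each $p\in\Delta$, where $z_j=x_j+iy_j$. Replace $\eta$ by $\eta+M\,d\lambda$, which preserves its integrals over components. At $p$, the new form divided by $M$ tends to the standard K\"ahler form as $M\to\infty$. So for large $M$ it has positive square and is positive on all complex lines, at the points of $\Delta$ and hence near them. The planes $\ker Tf$ are complex lines there, so $\eta$ is now positive on a punctured neighbourhood of $\Delta$. It is also positive outside a compact set. Hence $E(\eta)$ is compact.

\smallskip
\emph{Step 3: one fiber.}
Let $C$ be a component of any fiber $F_y$, and let $\sigma$ be a positive area form on $C$. Choose a compactly supported function $\chi\colon C\to[0,1]$ which equals $1$ on the compact set $E(\eta)\cap C$ and satisfies $\int_C\chi\eta>0$. This is possible because $\int_C\eta>0$: take $\chi=1$ on a large enough compact set. Rescale $\sigma$ by a positive constant so that $\int_C\chi\sigma=\int_C\chi\eta$. By (c) there is a compactly supported one-form $a$ on $C$ with $da=\chi(\sigma-\eta|_C)$, and then
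\[
\eta|_C+da=(1-\chi)\,\eta|_C+\chi\,\sigma>0 .
\]
Do this on each component of $F_y$. As $F_y\setminus\Delta$ is a closed submanifold of $U\setminus\Delta$, the forms $a$ extend to a one-form $\alpha_y$ with compact support in $U\setminus\Delta$. For any such extension, $\eta+d\alpha_y$ is positive along $F_y\setminus\Delta$.

\smallskip
\emph{Step 4: all fibers.}
The set $E(\eta+d\alpha_y)$ is a closed subset of the compact set $E(\eta)\cup\operatorname{supp}\alpha_y$. Its image $K_y$ under $f$ is thus compact, and $y\notin K_y$ by Step 3. The sets $K_y$ have empty intersection, so finitely many of them, $K_{y_1},\dots,K_{y_k}$, already do. Choose a partition of unity $\psi_1,\dots,\psi_k$ on $V$ with $\psi_i=0$ on $K_{y_i}$, and set
\[
\eta'=\eta+d\sum_i(\psi_i\circ f)\,\alpha_{y_i}.
\]
The forms $d(\psi_i\circ f)$ vanish on $\ker Tf$, so on these planes
\[
\eta'=\sum_i(\psi_i\circ f)\,(\eta+d\alpha_{y_i}).
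\]
Every term with nonzero coefficient is positive, so $\eta'$ is positive on $U\setminus\Delta$. Near $\Delta$ we have $\eta'=\eta$, whose square is positive by Step 2.
\end{proof}

\begin{rem}
Only Step 1 changes the cohomology class, and some change can be necessary. Blow up $S^2\times S^2\to S^2$ at a point, and let $\eta$ be the pullback of an area form on the fiber. The exceptional sphere is then the closure of a fiber component, and every form cohomologous to $\eta$ has integral zero over it.
\end{rem}

\section{Constructing Lie algebroid symplectic structures}\label{sec:symp}

In this section we prove Theorem \ref{thm:main}. The following computation takes the place of the taming argument.

\begin{lem}\label{lem:square}
Let $\A\to X$ be a Lie algebroid of rank four with $X$ compact, and let $\theta$ and $\beta$ be closed $\A$-two-forms with $\beta^2=0$. Suppose there is an open set $B\subseteq X$ such that
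\begin{itemize}
\item on $B$, the form $\theta^2$ vanishes nowhere and $\theta\wedge\beta$ is a nonnegative multiple of it;
\item on $X\setminus B$, the form $\theta\wedge\beta$ vanishes nowhere.
\end{itemize}
Then $\beta+t\theta$ is $\A$-symplectic for all small $t>0$.
\end{lem}

\begin{proof}
The form is closed, and
\[
(\beta+t\theta)^2=t\,(2\,\theta\wedge\beta+t\,\theta^2).
\]
On $B$ this is a positive multiple of $\theta^2$. On the compact set $X\setminus B$ we have $\theta^2=h\,\theta\wedge\beta$ for a bounded function $h$, and $2+th>0$ when $t$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\beta=\varphi^*\omega_\Sigma$. It is closed, and $\beta^2=0$ because $\A_\Sigma$ has rank two. At a point outside $\Delta$ the kernel of $\beta$ is the plane $\ker\varphi$. A two-form $\theta$ is therefore nondegenerate on this plane exactly when $\theta\wedge\beta\neq0$. By ii), the zero set $N$ of $\eta\wedge\beta$ is a compact subset of $U$, and it contains $\Delta$. If $U$ is empty, Lemma \ref{lem:square} with $\theta=\eta$ and $B=\emptyset$ finishes the proof.

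Otherwise $f|_U\colon U\to V$ is open and proper, hence onto. With the preimage orientation on its fibers, it is in the setting of Section \ref{sec:positive}. Changing the sign of $\omega_\Sigma$ or of $\eta$ only affects the sign of $t$ in the statement. Since $V$ is connected, by i) and Lemma \ref{lem:constant} we may thus assume that $\omega_\Sigma$ is positive on $V$ and that $\eta$ has positive integral over the fibers.

For $y\in V\setminus f(N)$ the fiber $F_y$ is regular and connected, and $\eta|_{F_y}$ has no zeros and positive integral. So $\eta$ is positive outside the compact set $(f|_U)^{-1}(f(N))$, and Proposition \ref{prop:positive} gives a form $\eta'$ on $U$. Extending $\eta'-\eta$ by zero makes $\eta'$ a closed $\A_X$-two-form on $X$.

The form $\eta'\wedge\beta$ is positive on $U\setminus\Delta$ and vanishes on $\Delta$. On $X\setminus U$ it equals $\eta\wedge\beta$, which has no zeros there. Moreover $\eta'^2>0$ on an open neighbourhood $B\subseteq U$ of $\Delta$. By Lemma \ref{lem:square}, $\beta+t\eta'$ is $\A_X$-symplectic for small $t>0$. Off $\Delta$ it restricts to $t\eta'$ on $\ker\varphi$, and at points of $\Delta$ this kernel is the whole fiber of $\A_X$. In both cases the restriction is nondegenerate.
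\end{proof}

\begin{rem}
The applications in \cite{K} use two further features, and the proof above provides both.

First, the isomorphism loci of log-tangent bundles may be disconnected. We used connectedness of $U$ and $V$ only to get surjectivity and to fix signs. In general, replace $V$ by $f(U)$ and orient it by $\omega_\Sigma$, and orient the fibers so that $\int\eta>0$. If the Lefschetz charts respect these orientations, the proof applies unchanged.

Second, the construction of stable generalized complex structures requires control of a residue along $X\setminus U$. Our form equals $\varphi^*\omega_\Sigma+t\eta$ on a neighbourhood of that set.
\end{rem}

\section{Constructing log-symplectic structures}\label{sec:log}

In this section we recover Cavalcanti's theorem \cite[Theorem 6.7]{C}. A \emph{log-symplectic structure} is a symplectic structure for the Lie algebroid of vector fields tangent to a hypersurface. Where the hypersurface is $\{u=0\}$, the one-forms of this Lie algebroid are generated by $du/u$ and the other coordinate differentials. An \emph{achiral Lefschetz fibration} is a map as in Definition \ref{defn:lf} with all orientation requirements dropped. We take its fibers to be connected, which is the usual normalization after passing to a finite cover of the base.

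\begin{cor}
Let $f\colon X^4\to\Sigma^2$ be an achiral Lefschetz fibration of closed manifolds. If a regular fiber $F$ is orientable and $[F]\neq0$ in $H_2(X;\R)$, then $X$ carries a log-symplectic structure.
\end{cor}

\begin{proof}
Choose a closed two-form $\eta$ with $\int_F\eta\neq0$. The regular fibers are all isotopic, so we can orient them by requiring $\int\eta>0$. This orientation of $\ker Tf$ extends over $X\setminus\Delta$, because the singular fibers have codimension two. On a punctured ball around a critical point it is either the complex orientation or its opposite. In the second case we conjugate all coordinates. Proposition \ref{prop:positive} now gives a form $\eta'$.

Choose a bivector $\pi$ on $\Sigma$ which is transverse to zero and is positive at each critical value in the chart just chosen. Its zero set $Z$ consists of regular values. Let $\beta$ be the pullback of the two-form dual to $\pi$. Near a point of $f^{-1}(Z)$ there are coordinates in which $f$ is the projection to $(u,v)$ and $\beta=g(u,v)\,\frac{du}{u}\wedge dv$, with $g$ nowhere zero. So $\beta$ is a closed log form for $f^{-1}(Z)$ with $\beta^2=0$, and the log form $\eta'\wedge\beta$ vanishes only on $\Delta$. Near $\Delta$ we have $\eta'^2>0$ and $\eta'\wedge\beta\geq0$ for the complex orientation. By Lemma \ref{lem:square}, $\beta+t\eta'$ is log-symplectic for small $t>0$.
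\end{proof}

\end{document}
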